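\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\def\proof{\noindent{\bf Proof:}\hskip10pt}
\def\QED{\hfill $\Box$ \vskip 2mm}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\e{{\rm e}}
\def\dd{{\rm d}}
\def\F{{\mathcal F}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\centerline{\LARGE \bf A short route to the asymptotic regimes}
\vskip 2mm
\centerline{\LARGE \bf of occupancy in multiplicative cascades}
\vskip 15mm

\noindent{\bf Summary. }{\small Throw $n$ balls into the boxes of the $k$-th generation of a multiplicative cascade, with $k$ of order $\ln n$. Bertoin obtained a strong law of large numbers for the number of boxes that receive exactly $j$ balls, and a central limit theorem for the number of occupied boxes. We give short proofs of both. They use classical facts on sums of independent variables, and no result on branching random walks or urn models. The argument also covers lattice cascades, for which the original statement has to be corrected by a periodic factor.}
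\vskip 5mm
\noindent{\bf A.M.S. Classification.} 60 F 15, 60 J 80.
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

In an occupancy scheme, balls are allocated independently to countably many boxes, and one counts the boxes which end up with a prescribed number of balls. We refer to Karlin \cite{Karlin} and Gnedin {\it et al.} \cite{GHP} for background. This note is about the version introduced by Bertoin \cite{Ber}, in which the boxes are nested and have random sizes.

The boxes are the vertices of the tree ${\cal T}=\bigcup_{k\geq0}\N^k$. A vertex $u\in\N^k$ has generation $|u|=k$ and children $u1,u2,\ldots$ Let $\varrho=(\varrho_i:i\in\N)$ be a random probability measure on $\N$, and let $(\varrho(u):u\in{\cal T})$ be independent copies of $\varrho$. The {\it multiplicative cascade} is the family of masses
$$p_\varnothing=1\,,\qquad p_{ui}=p_u\,\varrho_i(u)\,.$$
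Given the cascade, balls travel independently along the tree. Each starts at the root and steps from $u$ to $ui$ with probability $\varrho_i(u)$, so that it visits $u$ with probability $p_u$. We write $N^{(k)}_{n,j}$ (respectively $\bar N^{(k)}_{n,j}$) for the number of boxes of generation $k$ visited by exactly $j$ (respectively more than $j$) of the first $n$ balls. The number of occupied boxes is $N^{(k)}_n=\bar N^{(k)}_{n,0}$.

The main theorem of \cite{Ber} gives the almost sure asymptotics of these counts when $k=a\ln n+b+o(1)$. Its proof starts from the local limit theorem of Biggins \cite{Big92} for branching random walks, which rests on the uniform convergence of martingales indexed by a complex parameter. An appendix then extends that theorem to test functions with unbounded support, by letting the tilting parameter vary. Iksanov and Mallein \cite{IM} give a more general extension and describe many other regimes, again starting from Biggins' theorem. The central limit theorem in \cite{Ber} relies in addition on the work of Hwang and Janson \cite{HJ}.

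Our purpose is to show that these tools can be dispensed with. We use one real tilting parameter and one estimate, Lemma \ref{L3}: for {\it any} bounded test function, averaging over everything that happens after generation $s$ causes an error which is exponentially small in $s$. The estimate ignores the local nature of the problem and so loses a factor $\sqrt k$, but this is harmless for $s=\lfloor k^{1/4}\rfloor$. After averaging, only an ordinary random walk remains. For such a walk the local limit theorem is classical, and unbounded supports cause no difficulty.

The ingredients have a history. Conditioning on an intermediate generation is the method of Asmussen and Kaplan \cite{AK}; see Stonner \cite{Stonner} for a recent use with heavy tails. Almost sure local estimates for a fixed tilting parameter go back to Biggins \cite{Big79}, and we do not claim Proposition \ref{P1} as a new statement. The moment computation in Lemma \ref{L3} is the one made for the additive martingale in \cite{Big92} and \cite{Ber}. Poissonization is used as in \cite{Karlin,Ber,IM}. The contribution here is their combination into a complete proof of a few pages.

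One hypothesis needs attention. In \cite{Ber}, only {\it geometric} laws are excluded, that is, laws for which the positive atoms of $\varrho$ are a.s. powers of one fixed number. This is not quite sufficient: the formulas hold under the non-lattice condition adopted in \cite{IM}, but they fail for $\varrho=(1/3,2/3)$. We treat both cases, so every law allowed in \cite{Ber} is covered.

Section 2 contains the estimate and its consequence for the cascade. The two limit theorems are stated and proved in Section 3, which ends with the lattice case.

\section{Preliminaries}

\subsection{Two results on sums of independent variables}

Besides the law of large numbers and Lindeberg's theorem, we quote only the following two facts. The first is the inequality of von Bahr and Esseen \cite{BE}, which passes from finite sums to series by Fatou's lemma.

\begin{lemma}\label{L1}
Let $1\leq\gamma\leq2$, and let $\xi_1,\xi_2,\ldots$ be independent centered real variables whose series converges a.s. Then $\E\left|\sum_i\xi_i\right|^\gamma\leq2\sum_i\E|\xi_i|^\gamma$.
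\end{lemma}

The second is the local limit theorem, due to Stone \cite{Stone} in case (i) and to Gnedenko \cite[\S 49]{GK} in case (ii).

\begin{lemma}\label{L2}
Let $S_r$ be the sum of $r$ independent copies of a centered variable $X$ with variance $v\in\,]0,\infty[$, and set $g(y)=(2\pi v)^{-1/2}\exp(-y^2/2v)$.

\noindent{\rm (i)} If no set $\beta+d\Z$ carries the law of $X$, then for every $\eta>0$,
$$\lim_{r\to\infty}\ \sup_{y\in\R}\left|\sqrt r\,\P(y\leq S_r<y+\eta)-\eta\,g(y/\sqrt r)\right|=0\,.$$
{\rm (ii)} If $\beta+d\Z$ carries the law of $X$ and the span $d$ is maximal, then
$$\lim_{r\to\infty}\ \sup_{y\in r\beta+d\Z}\left|\sqrt r\,\P(S_r=y)-d\,g(y/\sqrt r)\right|=0\,.$$
\end{lemma}

\subsection{Large deviations for multiplicative cascades}

Throughout, sums over atoms or boxes run over those of positive mass. We exclude the degenerate (and geometric) case where all positive atoms of $\varrho$ are a.s. equal to one constant. We say that $\varrho$ is {\it lattice} if there are $\delta\in\R$ and $d>0$ such that a.s. every positive atom satisfies $-\ln\varrho_i\in\delta+d\Z$. Geometric laws are those for which one can take $\delta=0$.

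Set $L(\theta)=\E\sum_i\varrho_i^\theta$, so that $\E\sum_{|u|=k}p_u^\theta=L(\theta)^k$ by independence. Let $\theta_*=\inf\{\theta>0:L(\theta)<\infty\}$, and define on $]\theta_*,\infty[$
$$M=-(\ln L)'\,,\qquad V=(\ln L)''\,,\qquad\varphi(\theta)=\ln L(\theta)+\theta M(\theta)\,.$$
The functions $M$ and $V$ are positive and $\varphi$ decreases, so $\{\varphi>0\}$ is an interval $]\theta_*,\theta^*[$. {\it From now on $\theta$ is fixed in this interval}, and we write $m=M(\theta)$ and $v=V(\theta)$.

Give each box $u$ of generation $k$ a position and a weight,
\begin{equation}\label{weight}
x_u=-\ln p_u-km\,,\qquad w_u=L(\theta)^{-k}p_u^\theta=\e^{-k\varphi(\theta)-\theta x_u}\,,
\end{equation}
and consider the random measure
$$Z_k(f)=\sum_{|u|=k}w_uf(x_u)\,.$$
Its total mass $W^{(k)}=Z_k(1)$ has mean $1$; this is the additive martingale of \cite{Big77}. Let $X$ have the law given by $\E f(X)=\E Z_1(f)$. Then $X$ is centered with variance $v$, and it is lattice exactly when $\varrho$ is, with the same span. We use the notation $S_r$ and $g$ of Lemma \ref{L2}, and put $Qf(x)=\E f(x+X)$, so that $Q^rf(x)=\E f(x+S_r)$.

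Let $\F_r$ be generated by the $\varrho(u)$ with $|u|<r$. For bounded measurable $f$, grouping boxes according to their parent gives
\begin{equation}\label{step}
Z_{r+1}(f)-Z_r(Qf)=\sum_{|u|=r}w_u\xi_u\,,\qquad
\xi_u=\sum_i\frac{\varrho_i(u)^\theta}{L(\theta)}f(x_{ui})-Qf(x_u)\,.
\end{equation}
The series converges absolutely, and given $\F_r$ the $\xi_u$ are independent and centered. In particular $\E Z_k(f)=\E f(S_k)$ by iteration, and this extends to all measurable $f\geq0$ by monotone convergence. Here is the basic estimate.

\begin{lemma}\label{L3}
There are $C<\infty$ and $0<q<1$ such that, for all $0\leq s\leq k$ and all measurable $f$ with $|f|\leq1$,
$$\E\left|Z_k(f)-Z_s(Q^{k-s}f)\right|\leq Cq^s\,.$$
Moreover $W^{(k)}$ converges a.s. to a limit $W=W(\theta)$, and $0<W<\infty$ a.s.
\end{lemma}

\proof
The function $\gamma\mapsto\ln L(\gamma\theta)-\gamma\ln L(\theta)$ vanishes at $1$, where its derivative is $-\varphi(\theta)<0$. So we can choose $\gamma\in\,]1,2]$ and $q<1$ with
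$$q^\gamma=L(\gamma\theta)/L(\theta)^\gamma\qquad\hbox{and}\qquad1+\gamma(\theta-1)>\theta_*\,.$$
Jensen's inequality gives $(\sum_i\varrho_i^\theta)^\gamma\leq\sum_i\varrho_i^{1+\gamma(\theta-1)}$, hence $B=\E\left[(1+W^{(1)})^\gamma\right]$ is finite. In \eqref{step}, $|\xi_u|$ is bounded by a copy of $1+W^{(1)}$ which is independent of $\F_r$. Lemma \ref{L1}, applied given $\F_r$, yields
$$\E\left|Z_{r+1}(f)-Z_r(Qf)\right|^\gamma\leq2B\,\E\sum_{|u|=r}w_u^\gamma=2Bq^{\gamma r}\,,$$
and therefore $\E|Z_{r+1}(f)-Z_r(Qf)|\leq(2B)^{1/\gamma}q^r$. Apply this to $Q^{k-r-1}f$, which is also bounded by $1$, and sum over $s\leq r<k$. The differences telescope, and the first claim follows.

Taking $f=1$, we see that $\sum_k\E|W^{(k+1)}-W^{(k)}|<\infty$. Thus $W^{(k)}$ converges a.s. and in $L^1$, and $\E W=1$. By Fatou's lemma, $W\geq\sum_{|u|=1}w_uW_u$, where the $W_u$ are independent copies of $W$, independent of $\F_1$. Hence $\pi=\P(W=0)$ satisfies $\pi\leq\E(\pi^K)$, where $K$ is the number of positive atoms of $\varrho$. As $\pi<1$, $K\geq1$ and $\P(K\geq2)>0$, this forces $\pi=0$.
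\QED

The local limit theorem can now be transferred from the walk to the cascade.

\begin{proposition}\label{P1}
Suppose that $\varrho$ is non-lattice. Let $f:\R\to\R_+$ be continuous, with $f(x)=O(\e^{-\varepsilon|x|})$ for some $\varepsilon>0$. Then
$$\lim_{k\to\infty}\sqrt k\,Z_k(f)=g(0)\,W\int_\R f(x)\dd x\qquad\hbox{a.s.}$$
\end{proposition}

\proof
We can squeeze $f$ between two step functions $\sum_{i\in\Z}c_i{\bf1}_{[i\eta,(i+1)\eta[}$, with exponentially decaying heights $c_i\geq0$, whose integrals are as close as we wish. Since $Z_k$ is a positive measure, it is enough to prove the formula when $f$ is such a step function. Lemma \ref{L2}(i) then gives, uniformly in $x$,
$$\sqrt r\,Q^rf(x)=\eta\sum_ic_i\,g\left(\frac{i\eta-x}{\sqrt r}\right)+o(1)\,.$$
As $g$ is Lipschitz and $\sum_i|i|c_i<\infty$, there are constants $C'$ and $\varepsilon_r\to0$ such that
\begin{equation}\label{llt}
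\left|\sqrt r\,Q^rf(x)-g(0)\int f\right|\leq\varepsilon_r+C'\frac{|x|}{\sqrt r}\qquad\hbox{for all }x\,.
\end{equation}

Take $s=\lfloor k^{1/4}\rfloor$ and $r=k-s\sim k$. The series $\sum_k\sqrt k\,q^s$ converges, so Lemma \ref{L3} shows that
$$\sqrt k\left(Z_k(f)-Z_s(Q^rf)\right)\longrightarrow0\qquad\hbox{a.s.}$$
Next, integrate \eqref{llt} with respect to $Z_s$. With $D_s=\sum_{|u|=s}w_u|x_u|$, we get
$$\left|\sqrt r\,Z_s(Q^rf)-g(0)W^{(s)}\int f\right|\leq\varepsilon_rW^{(s)}+C'\frac{D_s}{\sqrt r}\,.$$
Since $\E D_s=\E|S_s|\leq\sqrt{vs}$, the series $\sum_{s\geq1}s^{-2}D_s$ converges a.s., whence $D_s=o(s^2)=o(\sqrt r)$. As $W^{(s)}\to W$, the proof is complete.
\QED

\noindent{\bf Remark:} When $\varrho$ is deterministic, $Z_k$ is the law of $S_k$, and Proposition \ref{P1} is itself a form of the classical local limit theorem. Everything that concerns the randomness of the cascade has been proved above.

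\section{Asymptotic regimes}

\subsection{Main results}

Set $a=1/m$. As $\theta$ ranges over $]\theta_*,\theta^*[$, this gives exactly the values of $a$ considered in \cite{Ber}. For $b\in\R$, the symbol $\lim_{a,b}$ denotes a limit along integers
$$k,n\to\infty\qquad\hbox{such that}\qquad k-a\ln n\to b\,.$$
We also set
$$\alpha_k=\sqrt k\,\e^{-k\varphi(\theta)}\,,\qquad h_j(y)=\sum_{\ell\geq j}\e^{-y}\frac{y^\ell}{\ell!}\,,$$
and, for integers $j>\theta$,
$$A_j=\int_0^\infty h_j(y)y^{-\theta-1}\dd y=\sum_{\ell\geq j}\frac{\Gamma(\ell-\theta)}{\ell!}\,.$$
The integral is finite because $h_j(y)\leq\min(1,y^j)$. We first prove Theorem 1 of \cite{Ber}.

\begin{theorem}\label{T1}
Suppose that $\varrho$ is non-lattice. With probability one, for every $b\in\R$ and every integer $j>\theta$,
$$\lim_{a,b}\sqrt k\,\e^{-k\varphi(\theta)}\bar N^{(k)}_{n,j-1}=\left(\sum_{\ell\geq j}\frac{\Gamma(\ell-\theta)}{\ell!}\right)\frac{\e^{-\theta b/a}}{\sqrt{2\pi V(\theta)}}\,W(\theta)$$
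and
$$\lim_{a,b}\sqrt k\,\e^{-k\varphi(\theta)}N^{(k)}_{n,j}=\frac{\Gamma(j-\theta)}{j!}\,\frac{\e^{-\theta b/a}}{\sqrt{2\pi V(\theta)}}\,W(\theta)\,.$$
\end{theorem}

\proof
Fix $j>\theta$. Throw the balls at the jump times $T_1<T_2<\cdots$ of an independent Poisson process with unit rate. Let ${\tt N}_k(t)$ be the number of boxes of generation $k$ with at least $j$ balls at time $t$, so that $\bar N^{(k)}_{n,j-1}={\tt N}_k(T_n)$. Given the cascade, these boxes contain independent Poisson numbers of balls with means $tp_u$. Thus ${\tt N}_k(t)$ is conditionally a sum of independent Bernoulli variables, with mean
$$\mu_k(t)=\sum_{|u|=k}h_j(tp_u)$$
and variance at most $\mu_k(t)$.

Let $c>0$ and $t_k=c\,\e^{km}$. By \eqref{weight},
\begin{equation}\label{mean}
\alpha_k\mu_k(t_k)=\sqrt k\,Z_k(f)\,,\qquad\hbox{where }f(x)=\e^{\theta x}h_j(c\,\e^{-x})\,.
\end{equation}
We have $f(x)\leq\min(\e^{\theta x},c^j\e^{-(j-\theta)x})$ and $\int f=c^\theta A_j$. By Proposition \ref{P1}, $\alpha_k\mu_k(t_k)$ tends a.s. to $c^\theta A_jg(0)W$. So does $\alpha_k{\tt N}_k(t_k)$, because
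\begin{equation}\label{var}
\sum_k\alpha_k^2\,\E\left[({\tt N}_k(t_k)-\mu_k(t_k))^2\right]\leq\sum_k\alpha_k^2\,\E\mu_k(t_k)\leq\|f\|_\infty\sum_kk\,\e^{-k\varphi(\theta)}<\infty\,.
\end{equation}
These limits hold a.s. for all rational $c>0$ at once, and $\mu_k$ and ${\tt N}_k$ are non-decreasing in $t$. Hence, on a single event of probability one,
\begin{equation}\label{both}
\lim\alpha_k\mu_k(t)=\lim\alpha_k{\tt N}_k(t)=c^\theta A_jg(0)W
\end{equation}
whenever $k\to\infty$ and $t\,\e^{-km}\to c\in\,]0,\infty[$.

Since $T_n/n\to1$ a.s. and $\lim_{a,b}n\,\e^{-km}=\e^{-b/a}$, the first formula is \eqref{both} with $t=T_n$. The second follows from $N^{(k)}_{n,j}=\bar N^{(k)}_{n,j-1}-\bar N^{(k)}_{n,j}$.
\QED

The fluctuations of the number of occupied boxes, Theorem 2 of \cite{Ber}, follow quickly. Take $j=1$, so that $\mu_k(t)=\sum_{|u|=k}(1-\e^{-tp_u})$, and define
$$\sigma_k^2(n)=\sum_{|u|=k}\e^{-np_u}(1-\e^{-np_u})-\frac1n\Big(\sum_{|u|=k}np_u\e^{-np_u}\Big)^2.$$

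\begin{theorem}\label{T2}
Suppose that $\varrho$ is non-lattice and $\theta<1$, and let $b\in\R$. Then $\lim_{a,b}\sigma_k^2(n)/\mu_k(n)=2^\theta-1$ a.s., and in the same regime
$$\frac{N^{(k)}_n-\mu_k(n)}{\sqrt{(2^\theta-1)\mu_k(n)}}$$
converges in law to a standard normal variable.
\end{theorem}

\proof
By convexity, $0=\ln L(1)\geq\ln L(\theta)-m(1-\theta)$, that is $\varphi(\theta)\leq m$. Since $W>0$, \eqref{both} shows that a.s.
$$\mu_k(n)\to\infty\,,\qquad\mu_k(n)/n\to0\,,\qquad\mu_k(2n)/\mu_k(n)\to2^\theta\,.$$
The first sum in $\sigma_k^2(n)$ equals $\mu_k(2n)-\mu_k(n)$. As $y\e^{-y}\leq1-\e^{-y}$, the term subtracted from it is at most $\mu_k(n)^2/n=o(\mu_k(n))$. This proves the first claim.

Now argue conditionally on the cascade. The variable ${\tt N}_k(n)$ is a sum of independent Bernoulli variables with variance $\mu_k(2n)-\mu_k(n)\to\infty$. By Lindeberg's theorem, the second claim holds with ${\tt N}_k(n)$ in place of $N^{(k)}_n$.

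To compare the two, write ${\tt N}_k(n)=N^{(k)}_\tau$, where $\tau$ is the Poisson number of balls thrown by time $n$. The conditional mean $\psi(r)=\sum_{|u|=k}(1-(1-p_u)^r)$ of $N^{(k)}_r$ is non-decreasing and concave on $\Z_+$, with $\psi(0)=0$. Therefore $|\psi(r)-\psi(n)|\leq\psi(n)|r/n-1|$. Moreover $\psi(n)\leq\sum_{|u|=k}\min(1,np_u)\leq2\mu_k(n)$. Since $N^{(k)}_r$ is monotone in $r$ and independent of $\tau$, we have, still given the cascade,
$$\E\left|N^{(k)}_\tau-N^{(k)}_n\right|=\E|\psi(\tau)-\psi(n)|\leq\frac{2\mu_k(n)}{\sqrt n}=o\left(\sqrt{\mu_k(n)}\right).$$
So the convergence in law holds for almost every cascade, and hence unconditionally by dominated convergence.
\QED

\subsection{The lattice case}

Suppose finally that the values $-\ln\varrho_i$ lie in $\delta+d\Z$, with $d$ maximal. The integral $A_j$ must then be replaced by its Riemann sum
$$\Phi_j(z)=d\sum_{y\in z+d\Z}\e^{-\theta y}h_j(\e^y)\,,$$
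which is a positive, continuous and $d$-periodic function of $z$. Oscillations of this kind are familiar for the profile of tries; see Park {\it et al.} \cite{PHNS}.

\begin{proposition}\label{P2}
With probability one, for every $b\in\R$ and every integer $j>\theta$,
$$\lim_{a,b}\frac{\alpha_k\bar N^{(k)}_{n,j-1}}{\Phi_j(\ln n-k\delta)}=\lim_{a,b}\frac{\alpha_kN^{(k)}_{n,j}}{(\Phi_j-\Phi_{j+1})(\ln n-k\delta)}=\frac{\e^{-\theta b/a}}{\sqrt{2\pi V(\theta)}}\,W(\theta)\,.$$
The function $\Phi_j$ has mean $A_j$ and is not constant.
\end{proposition}

\proof
Both $Z_k$ and the law of $S_k$ are carried by $\Lambda_k=k(\delta-m)+d\Z$. Let $f$ and $t_k$ be as in \eqref{mean}, and note that $\sum_{y\in\Lambda_k}(1+|y|)f(y)$ is bounded in $k$. For $r=k-s$, Lemma \ref{L2}(ii) gives, uniformly in $x\in\Lambda_s$,
$$\sqrt r\,Q^rf(x)=d\sum_{y\in\Lambda_k}f(y)\,g\left(\frac{y-x}{\sqrt r}\right)+o(1)\,.$$
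Thus \eqref{llt} holds on $\Lambda_s$, with $\int f$ replaced by the bounded quantity
$$d\sum_{y\in\Lambda_k}f(y)=c^\theta\Phi_j(\ln t_k-k\delta)\,.$$
The rest of the proof of Proposition \ref{P1} and the bound \eqref{var} apply unchanged. They show that $\alpha_k\mu_k(t_k)$ and $\alpha_k{\tt N}_k(t_k)$ both equal $c^\theta\Phi_j(\ln t_k-k\delta)g(0)W+o(1)$ a.s. The functions $\Phi_j$ and $\Phi_j-\Phi_{j+1}$ are uniformly continuous and bounded away from $0$, so we conclude by monotonicity as for Theorem \ref{T1}.

For $\omega\in(2\pi/d)\Z$ and $\zeta=\theta+{\rm i}\omega$, an integration by parts gives
$$\frac1d\int_0^d\Phi_j(z)\e^{-{\rm i}\omega z}\dd z=\int_0^\infty h_j(y)y^{-\zeta-1}\dd y=\frac{\Gamma(j-\zeta)}{\zeta\,(j-1)!}\,.$$
This equals $A_j$ for $\omega=0$, and it never vanishes.
\QED

\noindent{\bf Remark:} The proof of Theorem \ref{T2} carries over as well. One replaces $2^\theta$ by $R=2^\theta\Phi_1(z+\ln2)/\Phi_1(z)$, where $z=\ln n-k\delta$, and reads the first claim as $\sigma_k^2(n)\sim(R-1)\mu_k(n)$. Indeed $R$ is a continuous periodic function of $z$, and $R>1$ because $h_1$ is strictly increasing.

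\vskip 2mm
\noindent{\bf Example:} The deterministic law $\varrho=(1/3,2/3)$ is lattice, with $\delta=\ln3$ and $d=\ln2$. It is not geometric, since $\ln3/\ln2$ is irrational. Choose a sequence of integers $k$ along which $k(m-\delta)$ converges modulo $d$ to some $z_0$, and let $n=\lfloor\e^{(k-b)/a}\rfloor$. Then $\ln n-k\delta\to z_0-b/a$ modulo $d$. By Proposition \ref{P2}, there are values of $b$ with $\Phi_j(z_0-b/a)\neq A_j$, and for these the first formula of Theorem \ref{T1} fails. The same reasoning applies to any lattice law, so the non-lattice assumption in Theorem \ref{T1} is necessary.

\end{document}
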